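\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Optimal error terms in the L\'evy-Khintchin theorem for best simultaneous Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_n$ be the norm of the $n$-th best approximation denominator of a real $d\times c$ matrix. Cheung and Chevallier proved that $\frac1n\ln q_n$ converges almost surely. For all dimensions and all norms, we determine the exact almost sure size of the error: $\ln q_n$ obeys the law of the iterated logarithm, and even an almost sure invariance principle. We also prove a central limit theorem with the Berry-Esseen rate $n^{-1/2}$, two-sided large deviation estimates near the mean, and the optimal almost sure rate in the Doeblin-Lenstra law. The proofs rest on a spectral gap for the diagonal flow on the space of lattices.
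\end{abstract}

\noindent\textit{Keywords --} Diophantine approximations, limit theorems, diagonal flow\\
\textit{MSC-2020 --} 11J13, 11K60, 37A17, 37A50

\section{Introduction}

Since the work of Khintchin \cite{Kh} and L\'evy \cite{Le} in 1936, it has been known that the denominators $q_n$ of the convergents of almost every real number satisfy
\[
\ln q_n=\frac{\pi^2}{12\ln2}\,n+o(n).
\]
The error term is now well understood. It satisfies a central limit theorem (Ibragimov \cite{Ib}, 1961) and the law of the iterated logarithm (Philipp and Stackelberg \cite{PS}, 1969). The central limit theorem holds with the rate $n^{-1/2}$ (Morita \cite{Mo}, 1994), and the large deviations are described in \cite{Ta}. These results all depend on the Gauss map, which has no known counterpart for best simultaneous approximations.

Fix two positive integers $d$ and $c$, and arbitrary norms on $\R^d$ and $\R^c$. For $\theta\in\M_{d,c}(\R)$, let $q_0<q_1<\dots$ be the norms of the best approximation denominators $Q_n\in\Z^c$ of $\theta$, and set
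\[
r_n=\dd(\theta Q_n,\Z^d),\qquad \beta_n=q_{n+1}^cr_n^d,\qquad N(\theta,T)=\card\{n:q_n<e^T\}.
\]
For Euclidean norms, Cheung and Chevallier \cite{CC} proved that, almost surely, $\frac1n\ln q_n$ and $-\frac d{cn}\ln r_n$ converge to the same constant $L$, and that the $\beta_n$ have a limit distribution $\nu$. The latter statement is a Doeblin-Lenstra law. General norms were treated by Shapira and Weiss \cite{SW} for $c=1$ and by Aggarwal and Ghosh \cite{AG1} for all $c$. To our knowledge, the best quantitative results are those of Aggarwal and Ghosh \cite{AG2}, who proved that almost surely
\begin{equation}\label{eq:AG}
N(\theta,T)=T/L+O\big(T^{1/2}(\ln T)^{3/2+\eps}\big),
\end{equation}
together with a central limit theorem without a rate. They pointed out that both statements are weaker than their one-dimensional versions.

The purpose of this paper is to close these two gaps. Let $\lambda$ be the Lebesgue probability measure on the torus $\T=\M_{d,c}(\R/\Z)$, and let $\Phi$ be the standard normal distribution function.

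\begin{Theorem}\label{thm:lil}
There exist constants $L>0$ and $\sigma>0$ such that for almost all $\theta\in\M_{d,c}(\R)$,
\[
\limsup_{n\to\infty}\frac{\ln q_n-nL}{\sqrt{2n\ln\ln n}}=\sigma,\qquad
\liminf_{n\to\infty}\frac{\ln q_n-nL}{\sqrt{2n\ln\ln n}}=-\sigma .
\]
More precisely, on an extension of $(\T,\lambda)$ there is a standard Brownian motion $W$ such that almost surely, for all $\eps>0$,
\[
\ln q_n=nL+\sigma W(n)+O(n^{1/4+\eps}).
\]
The same statements hold with $-\frac dc\ln r_n$ in place of $\ln q_n$.
\end{Theorem}

\begin{Theorem}\label{thm:be}
1. For all $n\geq1$,
\[
\sup_{y\in\R}\left|\lambda\left\{\theta:\frac{\ln q_n-nL}{\sigma\sqrt n}<y\right\}-\Phi(y)\right|\ll\frac1{\sqrt n},
\]
and the same holds with $-\frac dc\ln r_n$ in place of $\ln q_n$.\newline
2. For the counting function this rate is exact: for all large $T$,
\[
\sup_{y\in\R}\left|\lambda\left\{\theta:\frac{N(\theta,T)-T/L}{\sigma L^{-3/2}\sqrt T}<y\right\}-\Phi(y)\right|\asymp\frac1{\sqrt T}.
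\]
\end{Theorem}

\begin{Theorem}\label{thm:ld}
There exist $x_0>0$ and a real analytic function $I(x)=\frac{x^2}{2\sigma^2}+O(|x|^3)$ on $[-x_0,x_0]$ such that, uniformly for $0\leq x\leq x_0$ and $n$ large,
\[
\lambda\{\theta:\pm(\ln q_n-nL)\geq nx\}\asymp\frac{e^{-nI(\pm x)}}{1+x\sqrt n}.
\]
\end{Theorem}

The last result concerns the Doeblin-Lenstra law, whose effective study was begun in \cite{AG3}, and it allows singular measures. With the notation of Section \ref{sec:notation}, we call a probability measure $m$ on $\M_{d,c}(\R)$ \emph{effectively equidistributing} if, for some $\kappa>0$ and some integer $k\geq1$,
\begin{equation}\label{eq:EE}
\int F(g_t\Lambda_\theta)\,dm(\theta)=\mu(F)+O(e^{-\kappa t}\|F\|_{C^k})
\end{equation}
for all $t\geq0$ and all smooth compactly supported functions $F$ on the space of lattices. The Lebesgue measure $\lambda$ has this property \cite{KM}. When $c=1$, so do the irreducible self-similar measures, by a theorem of B\'enard, He and Zhang \cite[Theorem 1.2]{BHZ}. In \cite{AG2}, the estimate (\ref{eq:AG}) is proved under a multiple equidistribution hypothesis which contains (\ref{eq:EE}).

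\begin{Theorem}\label{thm:dl}
There is a probability measure $\nu$ on $\R$ such that the discrepancy
\[
\mathcal D_n(\theta)=\sup_{x\geq0}\big|\card\{k<n:\beta_k\leq x\}-n\,\nu([0,x])\big|
\]
has the following properties.\newline
1. If $m$ is effectively equidistributing, then for $m$-almost all $\theta$,
\[
|\ln q_n-nL|+|\ln r_n+\tfrac cdnL|+\mathcal D_n(\theta)=O(\sqrt{n\ln\ln n}).
\]
2. For Lebesgue almost all $\theta$, $\ 0<\limsup_{n}\mathcal D_n(\theta)/\sqrt{n\ln\ln n}<\infty$.
\end{Theorem}

Limit theorems for diagonal flows have a long history. Le Borgne \cite{LB} proved invariance principles with respect to the Haar measure, and Le Borgne and P\`ene \cite{LBP} obtained the rate $n^{-1/2}$ for regular functions on compact quotients. Diophantine central limit theorems and invariance principles are found in \cite{DFV,BG,Li}, and large deviation estimates in \cite{KiMo}. Our problem combines three difficulties: the space is not compact, the functions are discontinuous, and the lattices $\Lambda_\theta$ form a null set.

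Following \cite{AG2}, we write $N(\theta,T)$ as a Birkhoff sum $S_nf$ of a bounded function $f$. Our main task is to control $\int e^{zS_nf}d\lambda$ for $z$ in a complex disc that does not depend on $n$. There are three steps.

Firstly, the time-one map of the flow has a spectral gap for an explicit norm, on which smooth functions act by multiplication. The norm is anisotropic in the spirit of \cite{BKL,GL}; for contact Anosov flows on compact manifolds a spectral gap is due to Tsujii \cite{Ts}. We obtain the gap from the differential equation given by the Casimir operator of $\SL(2,\R)$, an idea of Ratner \cite{Ra}.

Secondly, a multiscale argument gives a bound for the correlations of discontinuous functions, which decays exponentially with the total time span and grows only exponentially with the number of functions. The correlations are the centered moments of Statulevi\v cius \cite{SS}, also called Boolean cumulants.

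Thirdly, we carry this bound over to $\lambda$ with the thickening method of Margulis (see \cite{KM}).

\medskip
{\bf Overview of the paper.} Section \ref{sec:notation} fixes the notation. Section \ref{sec:best} introduces the counting functions and studies their discontinuities. The three steps above occupy Sections \ref{sec:gap}, \ref{sec:lattices} and \ref{sec:matrices}. Section \ref{sec:laplace} turns them into limit theorems for Birkhoff sums. Theorems \ref{thm:lil}, \ref{thm:be} and \ref{thm:ld} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:dl} in Section \ref{sec:dl}. Section \ref{sec:questions} lists what remains open.

\section{Notation}\label{sec:notation}

\subsection{Vectors and distances}

For $X=(u,h)\in\R^d\times\R^c$ we write $|X|_+=\|u\|$, $|X|_-=\|h\|$ and $\|X\|=\max(|X|_+,|X|_-)$. All distances are denoted by $\dd$, and $a=d+c$. The positive constants $C$ and $\delta$ may change from line to line. Like the implied constants, they depend only on $d$, $c$ and the norms, except that they may depend on $m$ in Section \ref{sec:dl}, and on the sample point and $\eps$ in almost sure statements.

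\subsection{Matrices and lattices}

Let $G=\SL(d+c,\R)$, let $\LL=G/\SL(d+c,\Z)$ be the space of unimodular lattices, and let $\mu$ be its invariant probability measure. Set
\[
g_t=\begin{pmatrix}e^{ct}I_d&0\\0&e^{-dt}I_c\end{pmatrix},\qquad
\Lambda_\theta=\{(P+\theta Q,Q):P\in\Z^d,\ Q\in\Z^c\}.
\]
The image of $\lambda$ under $\theta\mapsto\Lambda_\theta$ is still called $\lambda$. By Moore's theorem, $g_t$ is mixing for $t\neq0$, and every closed noncompact subgroup of $G$ is ergodic on $\LL$ (see \cite{BM}).

The Hilbert-Schmidt norm defines a right invariant Riemannian metric on $G$, hence a metric on $\LL$. Let $\mathfrak h$ be the space of traceless matrices whose upper right $d\times c$ block is zero. For $t\geq0$, the map $g_t$ is $e^{at}$-Lipschitz and
\begin{equation}\label{eq:stable}
\dd(g_te^Y\Lambda,g_t\Lambda)\leq\|Y\|\qquad(Y\in\mathfrak h,\ \Lambda\in\LL).
\end{equation}

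\subsection{Functions on the space of lattices}

Let $\mathcal C$ be the algebra of smooth functions on $\LL$ whose derivatives of all orders along right invariant vector fields are bounded. The norms $\|\cdot\|_{C^k}$ refer to these derivatives. To \emph{smooth a function at scale} $\eps\leq1$ is to convolve it with a smooth probability density supported in the $\eps$-ball of $G$ (or of $\T$). We choose the densities so that a function bounded by $1$ gets a $C^k$ norm $\ll_k\eps^{-k}$.

For a bounded function $\varphi$ and an integer $n\geq0$, set
\[
U^n\varphi=\varphi\circ g_n,\qquad \Pi\varphi=\mu(\varphi),\qquad D_n=U^n-\Pi,\qquad S_n\varphi=\sum_{t=0}^{n-1}U^t\varphi .
\]
We have $\|U^n\varphi\|_{C^2}\ll e^{2an}\|\varphi\|_{C^2}$. In an expression such as $\varphi_0D_{n_1}\varphi_1\cdots D_{n_k}\varphi_k$, each operator acts on everything to its right.

\section{Best approximations}\label{sec:best}

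\subsection{Best approximations and minimal vectors}

Order $\R^2$ coordinatewise and write $\Delta_Q(\theta)=\dd(\theta Q,\Z^d)$. By definition, the pairs $(r_n,q_n)$ are the minimal elements of
\[
\{(\Delta_Q(\theta),\|Q\|):Q\in\Z^c\setminus\{0\}\},
\]
numbered by increasing $q_n$. The sequence is infinite unless some $\Delta_Q(\theta)$ vanishes.

Similarly, the \emph{minimal pairs} $(r,q)$ of a lattice $\Lambda$ are the minimal elements of $\{(|X|_+,|X|_-):X\in\Lambda\setminus\{0\}\}$, listed by increasing $q$, hence by decreasing $r$. The corresponding vectors are the minimal vectors of \cite{CC}; they are primitive. The map $g_t$ sends the minimal pair $(r,q)$ to the minimal pair $(e^{ct}r,e^{-dt}q)$. The next lemma is essentially in \cite[Section 3]{CC}.

\begin{lemma}\label{lem:minimal}
1. Every minimal pair $(r',q')$ with $q'>0$ has an immediate predecessor $(r,q)$. There is a constant $\beta^*$ such that $q'^cr^d\leq\beta^*$ in this situation, and $q^cr^d\leq\beta^*$ for every minimal pair.\newline
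2. For $y>0$, the number of minimal pairs with $q\in[y,2y]$, or with $r\in[y,2y]$, is $O(1)$.
\end{lemma}

\begin{proof}
By discreteness, the pair of any nonzero vector dominates a minimal pair. Minkowski's theorem gives a nonzero vector with $|X|_-<q'$, hence a minimal pair before $(r',q')$, and only finitely many minimal pairs lie between two given ones. The open cylinder $\{|X|_+<r,\ |X|_-<q'\}$ contains no nonzero lattice vector, so its volume is bounded. This proves 1.

Let $X_1,\dots,X_k$ represent distinct minimal pairs with $q\in[y,2y]$, in increasing order of $q$. They satisfy $|X_i|_+\leq|X_1|_+$. If $k$ exceeds some constant, two of them differ by a vector $X$ with $|X|_+\leq|X_1|_+$ and $|X|_-\leq y/2$, which contradicts the minimality of $X_1$. The other case is symmetric.
\end{proof}

\subsection{Counting functions}

For $\Lambda\in\LL$ and $x\in[0,\beta^*]$, define
\begin{itemize}
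\item $f^-(\Lambda)$, the number of minimal pairs with $1\leq q<e^d$;
\item $f^+(\Lambda)$, the number of minimal pairs with $e^{-c}<r\leq1$;
\item $f_x(\Lambda)$, the number of minimal pairs $(r',q')$ with $1\leq q'<e^d$ whose predecessor $(r,q)$ satisfies $q'^cr^d\leq x$.
\end{itemize}
The first one is, up to normalization, the function used in \cite{AG2}. By Lemma \ref{lem:minimal}, these functions are uniformly bounded, $f_0=0$ and $f_{\beta^*}=f^-$. Moreover, there is a constant $R$ such that all the pairs involved have coordinates at most $R-1$.

For a matrix $\theta$, set
\[
u_n^-=\tfrac1d\ln q_n,\qquad u_n^+=-\tfrac1c\ln r_n,\qquad N^\pm(t)=\card\{n:u_n^\pm<t\}.
\]

\begin{lemma}\label{lem:count}
Uniformly in $\theta$, $x\in[0,\beta^*]$ and $t\geq0$,
\begin{gather*}
N^\pm(t)=S_{\lfloor t\rfloor}f^\pm(\Lambda_\theta)+O(1),\\
\card\{k<N^-(t):\beta_k\leq x\}=S_{\lfloor t\rfloor}f_x(\Lambda_\theta)+O(1).
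\end{gather*}
\end{lemma}

\begin{proof}
Let $r_*$ be the least norm of a nonzero vector of $\Z^d$. The minimal pairs of $\Lambda_\theta$ are $(r_*,0)$ and the $(r_n,q_n)$ with $r_n<r_*$. By Dirichlet's theorem, $r_n<\min(r_*,1)$ and $q_n\geq1$ for all but $O(1)$ indices. Finally, $S_nf^-$ counts the minimal pairs with $1\leq q<e^{dn}$, $S_nf^+$ counts those with $e^{-cn}<r\leq1$, and similarly for $S_nf_x$.
\end{proof}

\subsection{Discontinuities of the counting functions}

Fix $x,x'\in[0,\beta^*]$. A \emph{step function} is any complex valued function of the triple $(f^+,f_x,f_{x'})$. All estimates below are uniform in $x$ and $x'$. Since $x'=\beta^*$ is allowed, they apply to $f^-$.

\begin{lemma}\label{lem:thin}
There exist a constant $\alpha\in(0,1]$ and a closed set $\Sigma\subset\LL$, outside of which all step functions are locally constant, such that $\Sigma_\eps=\{\Lambda:\dd(\Lambda,\Sigma)\leq\eps\}$ satisfies $\mu(\Sigma_\eps)\ll\eps^\alpha$. Moreover $\mu(|f_{x'}-f_x|)\ll|x'-x|^\alpha$.
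\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of lattices which contain, in the closed ball of radius $R$, either a vector with $|X|_-\in\{1,e^d\}$ or $|X|_+\in\{e^{-c},1\}$, or two linearly independent vectors with
\[
|X|_+=|Y|_+,\quad\text{or}\quad|X|_-=|Y|_-,\quad\text{or}\quad|Y|_-^c|X|_+^d\in\{x,x'\}.
\]
This set is closed. Two primitive vectors are equal up to sign or linearly independent. Hence, near a lattice outside $\Sigma$, the values of $f^+,f_x,f_{x'}$ are decided by finitely many strict inequalities, and they are constant.

For $\eps\leq1$, a lattice in $\Sigma_\eps$ has vectors of norm $O(1)$ satisfying one of the above equations up to $O(\eps)$. The corresponding set of $X\in\R^{d+c}$, or of $(X,Y)\in\R^{2(d+c)}$, has volume $\ll\eps\ln(2/\eps)$. Siegel's formula \cite{Si} states that the mean number of nonzero lattice vectors in a set is its volume. For $d+c\geq3$ the same holds for linearly independent pairs (Rogers \cite{Ro}). This gives the bound when $d+c\geq3$.

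When $d=c=1$, a pair $(X,Y)$ in $g\Z^2$ is $gM$, where $M$ is an integer matrix with bounded nonzero determinant. These matrices form finitely many $\SL(2,\Z)$-orbits. After unfolding, we have to bound the Haar measure of the set of $g$ in a compact subset of $G$ with $|p(gM)-y|\ll\eps$. Here $y\in\R$, and $p$ is one of the polynomials $X_1\pm Y_1$, $X_2\pm Y_2$, $X_1Y_2$. As $g\mapsto p(gM)$ is a nonconstant polynomial function on $G$, this measure is $\ll\eps^\alpha$ uniformly in $y$.

If $f_x(\Lambda)\neq f_{x'}(\Lambda)$, the last equation holds up to $|x'-x|$. So the same estimate proves the last assertion.
\end{proof}

The lattices $\Lambda_\theta$ may all lie in $\Sigma$, so a separate statement is needed on $\T$.

\begin{lemma}\label{lem:leaf}
Let $s\geq0$ and $0<\eps\leq1$. For $\theta$ outside a set of $\lambda$-measure $\ll e^{Cs}\eps$, all the functions $\theta'\mapsto\varphi(g_t\Lambda_{\theta'})$, with $\varphi$ a step function and $t$ an integer in $[0,s]$, are constant on the $\eps$-ball about $\theta$.
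\end{lemma}

\begin{proof}
Only denominators with $\|Q\|\leq K=Re^{ds}$ matter, and their norms do not depend on $\theta$. Our functions are therefore determined by the signs of the differences
\[
\Delta_Q-\Delta_{Q'}\quad(Q'\neq\pm Q)\qquad\text{and}\qquad\Delta_Q-y,
\]
where $0<\|Q\|,\|Q'\|\leq K$, and $y$ is $r_*$, or $e^{-ct}$ with $t$ an integer in $[0,s+1]$, or $(x/\|Q'\|^c)^{1/d}$, or $(x'/\|Q'\|^c)^{1/d}$. There are $O(K^C)$ such differences and each is $O(K)$-Lipschitz. It is enough to see that each of them lies in $[-\eta,\eta]$ with probability $\ll K^d\eta$.

The point $\theta Q$ is uniformly distributed in $\R^d/\Z^d$, so $\Delta_Q$ has a bounded density. If $Q$ and $Q'$ are linearly independent, then $\Delta_Q$ and $\Delta_{Q'}$ are independent. There remains the case $Q=kQ''$, $Q'=\pm lQ''$ with integers $k>l\geq1$. Represent $\theta Q''$ by a uniform point $\xi\in[0,1]^d$. The difference equals $\|k\xi-P\|-\dd(l\xi,\Z^d)$ for one of $O(k^d)$ points $P\in\Z^d$. Along each ray issued from $P/k$, this function increases with slope at least $k-l\geq1$. In polar coordinates, each $P$ thus contributes $O(\eta)$.
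\end{proof}

\section{A spectral gap for the diagonal flow}\label{sec:gap}

\subsection{Tempered representations of $\SL(2,\R)$}

In a unitary representation of $\SL(2,\R)$, let $A$, $B$, $H$ be the skew-adjoint generators associated with
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$,
$\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
Let $E_\eps$ be the spectral projector of $iA$ on $[-\eps,\eps]$. In an irreducible tempered representation, the Casimir operator $H^2-H+AB$ acts on smooth vectors by a scalar $\omega\in(-\infty,-\frac14]\cup[0,\infty)$, and $A$ has trivial kernel (see \cite{HT}).

\begin{lemma}\label{lem:ode}
For every smooth vector $\psi$ of a tempered representation and every $\eps\in(0,1]$,
\[
\|E_\eps\psi\|\leq C\eps^{1/3}\big(\|E_1\psi\|+\|E_1B\psi\|\big),
\]
where $C$ is an absolute constant.
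\end{lemma}

\begin{proof}
By squaring and integrating over a direct integral decomposition, we may assume that the representation is irreducible. Let $K=\|E_1\psi\|+\|E_1B\psi\|$ and $Z(t)=E_1e^{-tH}\psi$ for $t\geq0$. Since $E_1e^{-tH}=e^{-tH}E_{e^{-t}}$, we have
\[
\|Z(t)\|=\|E_{e^{-t}}\psi\|\leq K,\qquad\|Z'(t)\|=\|E_{e^{-t}}H\psi\|,
\]
and both tend to $0$ as $t\to\infty$. The Casimir relation gives
\[
Z''+Z'-\omega Z=F,\qquad F(t)=-E_1e^{-tH}AB\psi,
\]
and $\|F(t)\|=\|E_{e^{-t}}AB\psi\|\leq Ke^{-t}$. It suffices to show that $\|Z(t)\|\leq CK(1+t)e^{-t/2}$.

\textbf{Case 1:} $\omega=-\frac14-r^2$ with $r\geq0$. Let $s_r(t)=\sin(rt)/r$, with $s_0(t)=t$. Then
\[
e^{t/2}Z(t)=Z(0)\cos rt+Y s_r(t)+\int_0^ts_r(t-u)e^{u/2}F(u)\,du
\]
for some vector $Y$, and the integral has norm at most $2Kt$. At $t_1=\min(1,1/r)$ we have $s_r(t_1)\geq t_1/2$, so $\|Y\|\leq CK/t_1$. Since $|s_r(t)|\leq(1+t)t_1$, the bound follows.

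\textbf{Case 2:} $\omega=p(p+1)$ with $p\geq0$. The function $V=Z'+(1+p)Z$ satisfies $V'-pV=F$ and tends to $0$. Hence $V(t)=-\int_t^\infty e^{p(t-u)}F(u)\,du$ and $\|V(t)\|\leq Ke^{-t}$. Solving $Z'+(1+p)Z=V$ from $t=0$ gives $\|Z(t)\|\leq K(1+t)e^{-t}$.
\end{proof}

\subsection{An anisotropic norm}

Embed $\SL(2,\R)$ in $G$ using the first and last coordinates. Its representation on the space $L^2_0(\mu)$ of functions of mean zero is tempered. For $d=c=1$, this is because the modular surface has no eigenvalue in $(0,\frac14)$ (see \cite{Iw}). For $d+c\geq3$, our subgroup lies in a copy of $\SL(2,\R)\ltimes\R^2$, and $\R^2$ has no invariant vector in $L^2_0(\mu)$. The restriction to $\SL(2,\R)$ of any such representation is tempered \cite[Chapter V, Theorem 3.3.1]{HT}.

The operators $A$ and $B$ are now derivations of $\mathcal C$, and
\begin{equation}\label{eq:commute}
AU^n=e^{an}U^nA,\qquad BU^n=e^{-an}U^nB.
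\end{equation}
For $\psi\in\mathcal C$, define
\[
|\psi|_w=\|(1-A)^{-1}\psi\|_{L^2(\mu)},\qquad\|\psi\|_*=|\psi|_w+|B\psi|_w .
\]

\begin{proposition}\label{prop:gap}
For all $\varphi,\psi\in\mathcal C$ and $n\geq0$:\newline
1. $\|1\|_*=1$, $\ |\mu(\psi)|\leq\|\psi\|_*$ and $\|\varphi\psi\|_*\leq C\|\varphi\|_{C^2}\|\psi\|_*$;\newline
2. $\|U^n\psi\|_*\leq\|\psi\|_*$ and $\|D_n\psi\|_*\leq Ce^{-n/2}\|\psi\|_*$.
\end{proposition}

\begin{proof}
Let $\xi=(1-A)^{-1}\psi$. Then $\mu(\psi)=\mu(\xi)$ and $\varphi\psi=(1-A)(\varphi\xi)+(A\varphi)\xi$. Hence $|\mu(\psi)|\leq|\psi|_w$ and
\[
|\varphi\psi|_w\leq(\|\varphi\|_\infty+\|A\varphi\|_\infty)|\psi|_w .
\]
Together with $B(\varphi\psi)=(B\varphi)\psi+\varphi B\psi$, this proves 1.

By (\ref{eq:commute}), $|U^n\psi|_w=\|(1-e^{an}A)^{-1}\psi\|_{L^2}\leq|\psi|_w$ and $|BU^n\psi|_w\leq e^{-an}|B\psi|_w$. For the last inequality of the proposition we may assume $\mu(\psi)=0$. If $|y|\geq\eps$ and $\eps\leq1$, then $(1+y^2)/(1+e^{2an}y^2)\leq2\eps^{-2}e^{-2an}$. By the spectral theorem and Lemma \ref{lem:ode},
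\[
|U^n\psi|_w\leq\|E_\eps\psi\|_{L^2}+2\eps^{-1}e^{-an}|\psi|_w\ll(\eps^{1/3}+\eps^{-1}e^{-an})\|\psi\|_* ,
\]
where we used $\|E_1\cdot\|_{L^2}\leq\sqrt2\,|\cdot|_w$. Take $\eps=e^{-3an/4}$ and recall that $a\geq2$.
\end{proof}

\section{Correlations in the space of lattices}\label{sec:lattices}

Multiplication by a step function need not be bounded for $\|\cdot\|_*$. Nevertheless, the estimate that such a bound would give is true. In this section and the next one, $0\leq t_0<\dots<t_k$ are integers, $n_i=t_i-t_{i-1}$, and $\varphi_0,\dots,\varphi_k$ are step functions with $|\varphi_i|\leq1$.

\begin{proposition}\label{prop:haar}
There are constants $C$ and $\delta>0$ such that for all $k\geq0$ and all $\rho\in\mathcal C$,
\[
|\mu(\rho\,\varphi_0D_{n_1}\varphi_1\cdots D_{n_k}\varphi_k)|\leq C^{k+1}e^{-\delta(t_k-t_0)}\|\rho\|_{C^2}.
\]
\end{proposition}

\begin{proof}
Let $\ell=t_k-t_0$. We may assume $\ell\geq1$ and $\|\rho\|_{C^2}=1$.

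\textbf{Step 1.} \emph{Decomposition according to the distance to $\Sigma$.}
Smoothing the indicator function of $\Sigma_{3\eps/2}$ at scale $\eps/2$ gives a function $\chi_\eps$ with values in $[0,1]$, equal to $1$ on $\Sigma_\eps$ and to $0$ outside $\Sigma_{2\eps}$. Set $\zeta_0=1-\chi_{e^{-1}}$ and $\zeta_j=\chi_{e^{-j}}-\chi_{e^{-j-1}}$ for $j\geq1$. These functions are nonnegative, their sum is $1$ outside $\Sigma$, and
\[
\|\zeta_j\|_{C^2}\ll e^{2j},\qquad\mu(\zeta_j)\ll e^{-\alpha j}.
\]
The integral to be estimated is $\sum_{\mathbf j}\mathcal I(\mathbf j)$, where $\mathbf j=(j_0,\dots,j_k)\in\Z_{\geq0}^{k+1}$ and $\mathcal I(\mathbf j)$ is the same integral with $\varphi_i\zeta_{j_i}$ in place of $\varphi_i$. Set
\[
V(\mathbf j)=\bigcup_{i=0}^k\{t\in\Z:|t-t_i|\leq6j_i\}.
\]
We split the sum according to whether the cardinality $|V(\mathbf j)|$ exceeds $\eta\ell$, where $\eta\in(0,1)$ is a small constant.

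\textbf{Step 2.} \emph{The terms with $|V(\mathbf j)|\leq\eta\ell$.}
Here $V(\mathbf j)\subset[t_0-\ell,t_k+\ell]$, an interval with at most $4\ell$ integers. By inclusion-exclusion, the sum of these terms is
\[
\sum_{|V|\leq\eta\ell}\ \sum_{V'\subset V}(-1)^{|V\setminus V'|}\sum_{V(\mathbf j)\subset V'}\mathcal I(\mathbf j),
\]
where $V$ runs over sets of integers in that interval. The number of pairs $(V,V')$ is at most
\[
\sum_{p\leq\eta\ell}\binom{4\ell}p2^p\leq\big(\eta^{-\eta}(1+2\eta)^4\big)^\ell.
\]

Fix $V'$. We may assume that it contains all the $t_i$, for otherwise the inner sum is empty. Call \emph{components} the maximal intervals of integers in $V'$. The condition $V(\mathbf j)\subset V'$ has the form $j_i\leq J_i$ for all $i$, where $J_i\leq|I|$ if $t_i$ lies in the component $I$. So the inner sum is the original integral with $\varphi_i$ replaced by
\[
\psi_i=\varphi_i\,(1-\chi_{e^{-J_i-1}}).
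\]
Since $\varphi_i$ is locally constant outside $\Sigma$, we have $\psi_i\in\mathcal C$, $|\psi_i|\leq1$ and $\|\psi_i\|_{C^2}\ll e^{2|I|}$.

Let $t_p,\dots,t_{p'}$ be the times lying in a component $I$, and consider the operator
\[
\psi\mapsto\psi_pD_{n_{p+1}}\psi_{p+1}\cdots D_{n_{p'}}\psi_{p'}\psi .
\]
Expand each $D_n$ as $U^n-\Pi$. This gives at most $2^{|I|}$ terms, each of the form $F\,U^n\psi$ or $b\,F\,\mu(F'U^n\psi)$. Here $b$ is a number with $|b|\leq1$, and $F$, $F'$ are products of at most $|I|$ functions $U^l\psi_i$ with $l\leq|I|$. By the Leibniz rule, the $C^2$ norms of $F$ and $F'$ are at most $e^{C|I|}$. By Proposition \ref{prop:gap}, our operator has norm at most $e^{C|I|}$ for $\|\cdot\|_*$.

The remaining operators $D_{n_i}$ join different components. There are at most $\eta\ell$ of them, and the corresponding $n_i$ add up to at least $(1-\eta)\ell$. By Proposition \ref{prop:gap} again, the inner sum is $\ll e^{C\eta\ell}e^{-(1-\eta)\ell/2}$, with $C$ independent of $\eta$. We fix $\eta$ so small that the total contribution of Step 2 is $\ll e^{-\ell/4}$.

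\textbf{Step 3.} \emph{The terms with $|V(\mathbf j)|>\eta\ell$.}
Expand every $D_{n_i}$ as $U^{n_i}-\Pi$, and fix one of the $2^k$ choices. It defines random lattices $\Lambda_0,\dots,\Lambda_k$, each of law $\mu$: we take $\Lambda_i=g_{n_i}\Lambda_{i-1}$ if $U^{n_i}$ is chosen, and $\Lambda_i$ independent of the previous ones if $\Pi$ is chosen. Given these lattices, draw independent integers $j_i$, with $j_i=j$ with probability $\zeta_j(\Lambda_i)$. The contribution of our choice is at most the probability that $|V(\mathbf j)|>\eta\ell$.

A finite family of intervals has a disjoint subfamily covering at least half of its union. So on this event there is a set $J\subset\{0,\dots,k\}$ such that
\begin{equation}\label{eq:vitali}
|t_i-t_{i'}|>6(j_i+j_{i'})\ \text{ for } i\neq i'\text{ in }J,\qquad\sum_{i\in J}(12j_i+1)>\eta\ell/2.
\end{equation}
Fix $J$ and values $(j_i)_{i\in J}$ satisfying (\ref{eq:vitali}). The probability of these values is the integral of an expression in which the functions $\zeta_{j_i}$, $i\in J$, are separated by operators $\Pi$ or $U^{n}=\Pi+D_n$, where $n$ is the distance between the two adjacent times. Expand once more. In each term, a function which is adjacent to no $D_n$ contributes $\mu(\zeta_{j_i})\ll e^{-\alpha j_i}$. Any other function contributes its norm $\ll e^{2j_i}$, and by (\ref{eq:vitali}) and Proposition \ref{prop:gap} an adjacent $D_n$ supplies it with a factor $e^{-3j_i}$. The probability is therefore at most $\prod_{i\in J}Ce^{-\alpha j_i}$.

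Summing over $J$ and $(j_i)_{i\in J}$, and using the second inequality in (\ref{eq:vitali}), we bound the probability that $|V(\mathbf j)|>\eta\ell$ by
\[
e^{-\alpha\eta\ell/48}\Big(1+C\sum_{j\geq0}e^{-\alpha j}e^{\alpha(12j+1)/24}\Big)^{k+1}\leq C^{k+1}e^{-\alpha\eta\ell/48}.\qedhere
\]
\end{proof}

\section{Correlations in $\M_{d,c}(\R)$}\label{sec:matrices}

\subsection{Thickening}

The map $(Y,\theta)\mapsto e^Y\Lambda_\theta$ from $\mathfrak h\times\T$ to $\LL$ is a local diffeomorphism near the compact set $\{0\}\times\T$. Let $\omega_\eps$ be a smooth probability density supported in the $\eps$-ball of $\mathfrak h$, obtained by rescaling a fixed one. By the change of variables formula, there is $\eps_0\in(0,\frac12)$ with the following property. For $\eps\leq\eps_0$ and $\Xi\in C^\infty(\T)$, there exists $\rho\in\mathcal C$ such that for all bounded Borel functions $F$,
\begin{equation}\label{eq:thick}
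\iint F(e^Y\Lambda_\theta)\,\Xi(\theta)\,\omega_\eps(Y)\,dY\,d\lambda(\theta)=\mu(\rho F),\qquad\|\rho\|_{C^2}\ll\eps^{-C}\|\Xi\|_{C^2}.
\end{equation}
Take $\Xi=1$ and $F=U^t\chi_{2\eps}=\mu(\chi_{2\eps})+D_t\chi_{2\eps}$. By (\ref{eq:stable}), Lemma \ref{lem:thin} and Proposition \ref{prop:gap}, we get
\begin{equation}\label{eq:near}
\lambda\{\theta:g_t\Lambda_\theta\in\Sigma_\eps\}\ll\eps^\alpha+\eps^{-C}e^{-t/2}
\end{equation}
for all integers $t\geq0$.

\subsection{The main estimate}

\begin{proposition}\label{prop:lebesgue}
There are constants $C$ and $\delta>0$ such that for all $k\geq0$,
\[
|\lambda(D_{t_0}\varphi_0D_{n_1}\varphi_1\cdots D_{n_k}\varphi_k)|\leq C^{k+1}e^{-\delta t_k}.
\]
\end{proposition}

\begin{proof}
We may assume $t_k\geq1$. Let $s=\eta t_k$ for a small constant $\eta\leq\frac12$, and let $j$ be the first index with $t_j>s$. Set
\[
\Psi_i=\varphi_iD_{n_{i+1}}\cdots D_{n_k}\varphi_k,\qquad\Xi_i=\prod_{l<i}\varphi_l\circ g_{t_l}.
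\]
For $i<k$ we have $\Xi_iD_{t_i}\Psi_i=\Xi_{i+1}D_{t_{i+1}}\Psi_{i+1}-\mu(\Psi_i)\Xi_i$. Hence, with $\Theta=D_{t_j}\Psi_j$,
\[
\lambda(D_{t_0}\Psi_0)=\lambda(\Xi_j\Theta)-\sum_{i<j}\mu(\Psi_i)\lambda(\Xi_i).
\]
For $i<j$, Proposition \ref{prop:haar} gives $|\mu(\Psi_i)|\leq C^{k+1}e^{-\delta t_k/2}$. It remains to bound $\lambda(\Xi_j\Theta)$. Note that $|\Theta|\leq2^{k+1}$.

The function $\theta\mapsto\Xi_j(\Lambda_\theta)$ involves only times at most $s$. By Lemma \ref{lem:leaf}, smoothing it at scale $e^{-Cs}$ with $C$ large gives a function $\Xi$ with $|\Xi|\leq1$, $\|\Xi\|_{C^2}\ll e^{Cs}$ and $\|\Xi-\Xi_j\|_{L^1(\lambda)}\ll e^{-s}$.

The function $\Theta$ involves only the times $t_i>s$. Let $\eps=\eps_0e^{-\delta_1s}$ with $\delta_1>0$ small. By (\ref{eq:near}), there is $\delta_2\in(0,1)$ such that, outside a set of $\theta$ of measure $\ll(k+1)e^{-\delta_2s}$, none of the lattices $g_{t_i}\Lambda_\theta$ with $i\geq j$ lies in $\Sigma_\eps$. For such $\theta$, (\ref{eq:stable}) shows that $\Theta(e^Y\Lambda_\theta)=\Theta(\Lambda_\theta)$ whenever $Y\in\mathfrak h$ and $\|Y\|\leq\eps$. With $\rho$ given by (\ref{eq:thick}), it follows that
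\[
|\lambda(\Xi_j\Theta)-\mu(\rho\Theta)|\leq C^{k+1}e^{-\delta_2s},\qquad\|\rho\|_{C^2}\ll e^{Cs}.
\]
Finally, apply Proposition \ref{prop:haar} to the times $0<t_j<\dots<t_k$ and the functions $1,\varphi_j,\dots,\varphi_k$. It gives $|\mu(\rho\Theta)|\leq C^{k+1}e^{Cs}e^{-\delta t_k}$. None of the constants depends on $\eta$, so a small $\eta$ completes the proof.
\end{proof}

\section{Limit theorems for Birkhoff sums}\label{sec:laplace}

\subsection{A renewal formula}

Let $(\varphi_t)_{t\geq0}$ be step functions with $|\varphi_t|\leq\eps$. For integers $0\leq s\leq t$, set
\[
Z(s,t)=\mu\Big(\prod_{s\leq i<t}(1+\varphi_i\circ g_i)\Big),\qquad Z_\lambda(t)=\lambda\Big(\prod_{0\leq i<t}(1+\varphi_i\circ g_i)\Big),
\]
and, the sums being over all $k\geq0$,
\begin{align*}
b(s,t)&=\sum_{s=t_0<\dots<t_k=t}\mu(\varphi_{t_0}D_{t_1-t_0}\varphi_{t_1}\cdots D_{t_k-t_{k-1}}\varphi_{t_k}),\\
b_\lambda(t)&=\sum_{0\leq t_0<\dots<t_k=t}\lambda(D_{t_0}\varphi_{t_0}D_{t_1-t_0}\varphi_{t_1}\cdots D_{t_k-t_{k-1}}\varphi_{t_k}).
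\end{align*}
Propositions \ref{prop:haar} and \ref{prop:lebesgue} give $|b(s,t)|\leq C\eps(1+C\eps)^{t-s}e^{-\delta(t-s)}$ and $|b_\lambda(t)|\leq C\eps(1+C\eps)^te^{-\delta t}$. Thus, if $\eps$ is less than a suitable constant, and after halving $\delta$,
\begin{equation}\label{eq:b}
|b(s,t)|\leq C\eps e^{-\delta(t-s)},\qquad|b_\lambda(t)|\leq C\eps e^{-\delta t}.
\end{equation}

Expand the products as $1$ plus a sum of terms $U^{t_0}\varphi_{t_0}U^{t_1-t_0}\varphi_{t_1}\cdots\varphi_{t_k}$, and replace each $U^n$ by $\Pi+D_n$. Each $\Pi$ splits the integral into two factors. Consequently $Z(s,t)$ is the sum, over all families of disjoint integer intervals $[s_i,u_i]\subset[s,t)$, of the products $\prod_ib(s_i,u_i)$. In particular,
\begin{align}
Z(s,t)&=Z(s+1,t)+\sum_{s\leq u<t}b(s,u)Z(u+1,t)\qquad(s<t).\label{eq:renewal}
\end{align}
For $\lambda$, separating the terms that begin with $\Pi$ from the others gives
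\begin{equation}\label{eq:renewal2}
Z_\lambda(t)=Z(0,t)+\sum_{0\leq u<t}b_\lambda(u)Z(u+1,t).
\end{equation}

\subsection{Laplace transforms and variances}

In the rest of this section $f$ is a real step function, and constants may depend on an upper bound for $|f|$. By Proposition \ref{prop:haar}, the series
\[
v(f)=\sum_{t\in\Z}\big(\mu(f\cdot f\circ g_t)-\mu(f)^2\big)
\]
converges exponentially fast, and the $\mu$-variance of $S_nf$ is $nv(f)+O(1)$.

\begin{proposition}\label{prop:quasi}
There exist a constant $z_0>0$ and holomorphic functions $P$, $h_n^\mu$, $h_n^\lambda$ on $\{|z|\leq z_0\}$, all bounded by $C$, such that
\[
\mu(e^{zS_nf})=e^{nP(z)}h_n^\mu(z),\qquad\lambda(e^{zS_nf})=e^{nP(z)}h_n^\lambda(z).
\]
Moreover $P(z)=\mu(f)z+\frac12v(f)z^2+O(|z|^3)$, and $h_n^\mu(z)$ and $h_n^\lambda(z)$ are $1+O(|z|)$.
\end{proposition}

\begin{proof}
Take $\varphi_t=e^{zf}-1$ for all $t$. By (\ref{eq:b}), for small $z$ the series
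\[
F(w,z)=\sum_{t\geq0}b(0,t)w^{t+1},\qquad F_\lambda(w,z)=\sum_{t\geq0}b_\lambda(t)w^{t+1}
\]
are holomorphic for $|w|\leq w_0=e^{\delta/2}$, and $F$, $\partial_wF$ and $F_\lambda$ are $O(|z|)$ there. By stationarity, (\ref{eq:renewal}) and (\ref{eq:renewal2}) read
\[
\sum_nZ(0,n)w^n=\frac1{1-w-F(w,z)},\qquad\sum_nZ_\lambda(n)w^n=\frac{1+F_\lambda(w,z)}{1-w-F(w,z)}.
\]
For small $z$, the denominator is bounded away from $0$ on $|w|=w_0$. By Rouch\'e's theorem it has a single zero $w(z)=1+O(|z|)$ inside this circle, which is holomorphic in $z$. The residue theorem gives
\[
Z_\lambda(n)=\frac{1+F_\lambda(w(z),z)}{1+\partial_wF(w(z),z)}\,w(z)^{-n-1}+O(w_0^{-n}),
\]
and likewise for $Z(0,n)$. This proves the first assertion with $P=-\ln w$. Since $h_n^\mu(0)=h_n^\lambda(0)=1$, these functions are $1+O(|z|)$. Differentiating $\ln\mu(e^{zS_nf})$ at $0$ and letting $n\to\infty$ identifies $P'(0)$ and $P''(0)$.
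\end{proof}

\begin{lemma}\label{lem:variance}
The functions $f^-$ and $f^+$ have the same mean $\gamma>0$ and the same variance $v=v(f^\pm)>0$.
\end{lemma}

\begin{proof}
Let $h(\Lambda)$ be the sum of $1_{r>1}-1_{q<1}$ over the minimal pairs of $\Lambda$. By Lemma \ref{lem:minimal}, only finitely many terms are nonzero, and $f^+-f^-=h\circ g_1-h$. So $S_nf^+-S_nf^-$ is bounded in $\mu$-probability. By Proposition \ref{prop:quasi}, $(S_nf^\pm-n\mu(f^\pm))/\sqrt n$ converges in law to a centered normal variable of variance $v(f^\pm)\geq0$. Hence the means and the variances agree. Almost every lattice has a minimal pair with $q>0$, so $\gamma>0$.

Suppose $v=0$, so that $S_nf^--n\gamma$ is bounded in $L^2(\mu)$. Let $\tau=1/(2\gamma)$ and let $f^\tau$ count the minimal pairs with $1\leq q<e^{d\tau}$. The $n$-th Birkhoff sum of $f^\tau-\frac12$ under $g_\tau$ is $S_{\lfloor n\tau\rfloor}f^--n\tau\gamma+O(1)$, which is bounded in $L^2$. A function with $L^2$-bounded Birkhoff sums is an $L^2$ coboundary, so $f^\tau-\frac12=\xi\circ g_\tau-\xi$ with $\xi$ real. As $f^\tau$ takes integer values, $e^{2\pi i\xi}\circ g_\tau=-e^{2\pi i\xi}$. This contradicts the mixing of $g_\tau$.
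\end{proof}

\subsection{Normal approximation}

The next lemma is the quasi-powers argument of Hwang \cite{Hw}, applied after an exponential change of measure.

\begin{lemma}\label{lem:esseen}
Let $f=f^\pm$. For real $s$, let $\lambda_{s,n}$ be the probability measure proportional to $e^{sS_nf}\lambda$. There is $s_0>0$ such that, uniformly for $|s|\leq s_0$, $n\geq1$ and $y\in\R$,
\[
\lambda_{s,n}\big\{S_nf-nP'(s)<y\sqrt{nP''(s)}\big\}=\Phi(y)+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $|s|,|\xi|\leq s_0$, with $s_0$ so small that $P''(s)\geq v/2$. By Proposition \ref{prop:quasi}, the characteristic function of $S_nf-nP'(s)$ at $\xi$ is
\[
e^{n(P(s+i\xi)-P(s)-i\xi P'(s))}\frac{h_n^\lambda(s+i\xi)}{h_n^\lambda(s)}=e^{-nP''(s)\xi^2/2+O(n|\xi|^3)}(1+O(|\xi|)).
\]
For $s_0$ small, it differs from $e^{-nP''(s)\xi^2/2}$ by $O((|\xi|+n|\xi|^3)e^{-nv\xi^2/8})$. Esseen's smoothing inequality bounds the error in the lemma by a constant times
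\[
n^{-1/2}+\int_{-s_0}^{s_0}(1+n\xi^2)e^{-nv\xi^2/8}\,d\xi\ll n^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:asip}
On an extension of $(\T,\lambda)$ there is a standard Brownian motion $W_0$ such that almost surely, for all $\eps>0$,
\[
S_nf(\Lambda_\theta)=n\mu(f)+\sqrt{v(f)}\,W_0(n)+O(n^{1/4+\eps}).
\]
\end{proposition}

\begin{proof}
We may assume $\mu(f)=0$. By a theorem of Gou\"ezel \cite[Theorem 1.3]{Go}, the conclusion holds for the partial sums of any uniformly bounded real process $(X_t)$ with the following two properties.
\begin{itemize}
\item[(a)] $\sum_t|\mathbb EX_t|<\infty$, and the variance of $\sum_{s\leq t<s+n}X_t$ is $nv(f)+O(1)$ uniformly in $s$ and $n$.
\item[(b)] Let $Y=\sum_{i<p}\xi_iX_i$ and $Y'=\sum_{p+k\leq i<t}\xi_iX_i$, where the real numbers $\xi_i$ are bounded by a small constant. Then $|\mathbb Ee^{i(Y+Y')}-\mathbb Ee^{iY}\,\mathbb Ee^{iY'}|\leq Ce^{-\delta k}$.
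\end{itemize}
Take $X_t=f(g_t\Lambda_\theta)$. Proposition \ref{prop:lebesgue} gives $\mathbb EX_t=O(e^{-\delta t})$ and $\mathbb EX_sX_t=\mu(fU^{t-s}f)+O(e^{-\delta t})$ for $s\leq t$. This implies (a).

For (b), take $\varphi_j=e^{i\xi_jf}-1$, with $\xi_j=0$ for $p\leq j<p+k$. An interval with an endpoint in this gap has weight $b=0$, and in a disjoint family at most one interval crosses the gap. Hence
\[
Z_\lambda(t)=Z_\lambda(p)Z(p+k,t)+\sum_{p+k\leq u<t}\Big(b_\lambda(u)+\sum_{s<p}Z_\lambda(s)b(s,u)\Big)Z(u+1,t).
\]
All the $Z$ and $Z_\lambda$ have modulus at most $1$. So (\ref{eq:b}) gives
\[
\mathbb Ee^{i(Y+Y')}=\mathbb Ee^{iY}\,Z(p+k,t)+O(e^{-\delta k}).
\]
The case $Y=0$ shows that $\mathbb Ee^{iY'}=Z(p+k,t)+O(e^{-\delta k})$, and (b) follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:lil}, \ref{thm:be} and \ref{thm:ld}}\label{sec:proofs}

With $\gamma$ and $v$ as in Lemma \ref{lem:variance}, the constants of the theorems are
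\[
L=\frac d\gamma,\qquad\sigma^2=\frac{d^2v}{\gamma^3}.
\]
Observe that $N^\pm(u_n^\pm)=n$, and that $u_n^\pm<t$ if and only if $N^\pm(t)>n$.

\begin{proof}[Proof of Theorem \ref{thm:lil}]
Write $u_n=u_n^-$. By Lemma \ref{lem:count} and Proposition \ref{prop:asip}, almost surely
\[
n=\gamma u_n+\sqrt v\,W_0(\lfloor u_n\rfloor)+O(u_n^{1/4+\eps}).
\]
In particular $u_n=n/\gamma+O(n^{1/2+\eps})$. By the Gaussian maximal inequality and the Borel-Cantelli lemma, $W_0(\lfloor u_n\rfloor)=W_0(n/\gamma)+O(n^{1/4+\eps})$. This gives the expansion of $\ln q_n=du_n$, with the standard Brownian motion $W(t)=-\sqrt\gamma\,W_0(t/\gamma)$. The law of the iterated logarithm for $\ln q_n$ follows from the one for $W$.

By the Borel-Cantelli lemma, almost surely $\Delta_Q(\theta)^d\geq\|Q\|^{-c}(\ln\|Q\|)^{-2}$ for all large $Q$. So $(\ln q_n)^{-2}\leq q_n^cr_n^d\leq\beta^*$ for large $n$, and $-\frac dc\ln r_n=\ln q_n+O(\ln n)$.
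\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:be}]
By Lemma \ref{lem:count} and Lemma \ref{lem:esseen} with $s=0$, for $t\geq1$,
\begin{equation}\label{eq:beN}
\lambda\{N^\pm(t)-\gamma t<y\sqrt{vt}\}=\Phi(y)+O(t^{-1/2}).
\end{equation}
Since $N(\theta,T)=N^-(T/d)$, this is the upper bound in part 2. It also shows that half of the law of $N(\theta,T)$ is carried by $O(\sqrt T)$ integers. So this law has an atom of mass $\gg T^{-1/2}$, which gives the lower bound.

For part 1, let $n$ be large, $|y|\leq n^{1/6}$ and $t=(nL+y\sigma\sqrt n)/d$. By (\ref{eq:beN}),
\[
\lambda\{u_n^\pm<t\}=\lambda\{N^\pm(t)>n\}=\Phi\Big(\frac{\gamma t-n}{\sqrt{vt}}\Big)+O(n^{-1/2}).
\]
The argument of $\Phi$ equals $y(\gamma t/n)^{-1/2}=y+O(y^2/\sqrt n)$. Replacing it by $y$ costs $O(y^2e^{-y^2/8}/\sqrt n)=O(n^{-1/2})$. The range $|y|>n^{1/6}$ follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
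Let $f=f^-$. Since $P''(0)=v>0$, the relation $P^*(P'(s))=sP'(s)-P(s)$ defines an analytic function $P^*$ near $\gamma$, with $P^*(y)=\frac{(y-\gamma)^2}{2v}+O(|y-\gamma|^3)$.

Let $k$ be a large integer, $0\leq s\leq s_0$, $b=O(1)$ and $Y=S_kf-kP'(s)$. We may assume $s_0$ so small that $h_k^\lambda(s)\asymp1$. We have
\[
\lambda\{Y\geq b\}=h_k^\lambda(s)\,e^{-kP^*(P'(s))}\int_{Y\geq b}e^{-sY}d\lambda_{s,k}.
\]
By Lemma \ref{lem:esseen}, there is a constant $l$ such that $Y$ belongs to any given interval of length $l$ with $\lambda_{s,k}$-probability $\ll k^{-1/2}$, and with probability $\gg k^{-1/2}$ if the interval lies in $[-\sqrt k,\sqrt k]$. Cutting $[b,\infty)$ into such intervals, and noting that the integral is also $O(1)$, we obtain
\begin{equation}\label{eq:tail}
\lambda\{S_kf\geq kP'(s)+b\}\asymp\frac{e^{-kP^*(P'(s))}}{1+|s|\sqrt k}.
\end{equation}
For $-s_0\leq s\leq0$, the same proof gives (\ref{eq:tail}) for the event $\{S_kf\leq kP'(s)+b\}$.

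Now let $|x|$ be small, $t=n(L+x)/d$ and $k=\lfloor t\rfloor$. Define $s$ by $P'(s)=d/(L+x)$. Then $s$ has the sign of $-x$, $|s|\asymp|x|$, and $n=kP'(s)+O(1)$. We have
\begin{gather*}
\{\ln q_n\geq n(L+x)\}=\{N^-(t)\leq n\},\\
\{N^-(t)>n\}\subset\{\ln q_n\leq n(L+x)\}\subset\{N^-(t)\geq n\}.
\end{gather*}
Use the first relation for $x\geq0$ and the second for $x\leq0$. Lemma \ref{lem:count} and (\ref{eq:tail}) give the theorem with
\[
I(x)=\frac{L+x}d\,P^*\Big(\frac d{L+x}\Big)=\frac{x^2}{2\sigma^2}+O(|x|^3).\qedhere
\]
\end{proof}

\section{On the distribution of $q_{n+1}^cr_n^d$}\label{sec:dl}

By Lemma \ref{lem:thin}, $x\mapsto\mu(f_x)/\gamma$ is the continuous distribution function of a probability measure $\nu$ on $[0,\beta^*]$. Let $m$ satisfy (\ref{eq:EE}). On a time interval which is short compared with its starting time, $m$ can be replaced by $\mu$.

\begin{lemma}\label{lem:window}
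There exist $\eta,\delta>0$ such that for every real step function $f$, every set $E\subset\R$ and all positive integers $n,t$ with $n\leq\eta t$,
\[
m\{\theta:S_nf(g_t\Lambda_\theta)\in E\}\leq\mu\{S_nf\in E\}+O(e^{-\delta t}).
\]
\end{lemma}

\begin{proof}
With $\kappa$ and $k$ as in (\ref{eq:EE}), let $\eps=e^{-\kappa t/2k}$ and $\eta=\kappa/(4ak)$, so that $e^{an}\eps\leq\sqrt\eps$. Let $\mathcal G$ be the set of lattices $\Lambda$ with no nonzero vector shorter than $\eps$, such that $S_nf(\Lambda)\notin E$ and $g_i\Lambda\notin\Sigma_{\sqrt\eps}$ for $0\leq i<n$. By Lemma \ref{lem:thin} and Siegel's formula, $\mu(\mathcal G)\geq\mu\{S_nf\notin E\}-O(n\eps^{\alpha/2})$.

Let $F$ be the indicator function of $\mathcal G$ smoothed at scale $\eps$. It has compact support by Mahler's criterion. Since $S_nf$ is constant on the $\eps$-ball about any point of $\mathcal G$, we have $F\leq1_{\{S_nf\notin E\}}$. Finally, (\ref{eq:EE}) gives $\int F(g_t\Lambda_\theta)\,dm=\mu(\mathcal G)+O(e^{-\kappa t/2})$.
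\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dl}.1]
We use dyadic chaining, as Philipp \cite{Ph} did for lacunary sequences. For $J=(x,x']\subset(0,\beta^*]$, let $f_J=f_{x'}-f_x\geq0$. By Lemma \ref{lem:thin} and Proposition \ref{prop:haar}, the covariance of $f_J$ and $U^tf_J$ is $\ll\min(|J|^\alpha,e^{-\delta t})$. Hence $v(f_J)\ll|J|^{\alpha/2}$.

Let $t$ be a large integer, let $n=2^p$ be the power of $2$ in $(\eta t/2,\eta t]$, and let $\ell=\ln\ln n$. Consider the rectangles $I\times J$, where $I$ is a dyadic subinterval of $[t,t+n)$ of length $2^{-i}n$, $J$ is a dyadic subinterval of $(0,\beta^*]$ of length $2^{-j}\beta^*$, and
\[
0\leq i\leq\lceil p/2\rceil,\qquad0\leq j\leq\lceil p/(2\alpha)\rceil .
\]
The \emph{level} $l=i+j$ is at most $p/\alpha+2$, and there are at most $(l+1)2^l$ rectangles of level $l$. Set
\[
Y_{I,J}=\sum_{s\in I\cap\Z}\big(U^sf_J-\mu(f_J)\big),\qquad z=2^{\alpha l/10}\sqrt{\ell/n}.
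\]
Then $|I|\,v(f_J)z^2\ll\ell$ and $nz^3\ll1$. So Proposition \ref{prop:quasi} gives $\mu(e^{\pm zY_{I,J}})\ll e^{C_0\ell}$ for some constant $C_0$. With $K=C_0+3$, Markov's inequality yields
\[
\mu\big\{|Y_{I,J}|>K2^{-\alpha l/20}\sqrt{n\ell}\big\}\ll\exp\big((C_0-K2^{\alpha l/20})\ell\big)\leq\exp(-2\ell-2^{\alpha l/20}).
\]
Apply Lemma \ref{lem:window} to each rectangle and sum. Outside a set of $\theta$ of $m$-measure $\ll(\ln t)^{-2}+t^Ce^{-\delta t}$, all the rectangles satisfy $|Y_{I,J}(\Lambda_\theta)|\leq K2^{-\alpha l/20}\sqrt{n\ell}$.

If $(t',x)$ is a point of the finest grid, then $[t,t')\times(0,x]$ is a disjoint union of such rectangles, at most one for each $(i,j)$. Since $\sum(l+1)2^{-\alpha l/20}<\infty$, for the $\theta$ above we get
\begin{equation}\label{eq:chain}
\sum_{t\leq s<t'}f_x(g_s\Lambda_\theta)=(t'-t)\mu(f_x)+O(\sqrt{n\ell}).
\end{equation}
The left side is nondecreasing in $t'$ and $x$, and the main term varies by $O(\sqrt n)$ between adjacent grid points. So (\ref{eq:chain}) holds for all $t'\in[t,t+n]$ and all $x\in[0,\beta^*]$. The same argument, with $j=0$ only, applies to $f^+$.

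Cover a half-line by consecutive windows $[t,t+n)$ of this kind. Their starting points grow geometrically, so the measures of the exceptional sets are summable. By the Borel-Cantelli lemma, for $m$-almost all $\theta$,
\[
S_tf(\Lambda_\theta)=t\mu(f)+O(\sqrt{t\ln\ln t})
\]
uniformly for $f\in\{f^+\}\cup\{f_x:0\leq x\leq\beta^*\}$. In particular $\theta$ has infinitely many best approximations. Lemma \ref{lem:count} at $t=u_n^\pm$ now gives $u_n^\pm=n/\gamma+O(\sqrt{n\ln\ln n})$, and then $\mathcal D_n(\theta)=O(\sqrt{n\ln\ln n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dl}.2]
The upper bound is part 1. For the lower bound, write $p=\nu([0,x])$. The function $f_x-pf^-$ has mean zero, and Lemma \ref{lem:count} gives
\[
\mathcal D_{N^-(t)}(\theta)\geq|S_t(f_x-pf^-)(\Lambda_\theta)|-O(1).
\]
By Proposition \ref{prop:asip}, it is enough to find one $x$ with $v(f_x-pf^-)>0$.

Suppose there is none; we argue in the spirit of Moore and Schmidt \cite{MS}. Each $f_x-pf^-$ is then a coboundary, $f_x$ takes integer values, and $p$ takes all values in $[0,1]$. So for each $p\in[0,1]$ there is a function $\xi_p$ of modulus one with $e^{2\pi ipS_nf^-}=(\xi_p\circ g_n)\,\overline{\xi_p}$ almost everywhere. For a bounded function $\varphi$, mixing gives
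\[
\mu\big(e^{2\pi ipS_nf^-}\,(\overline\varphi\circ g_n)\,\varphi\big)\longrightarrow|\mu(\xi_p\overline\varphi)|^2 .
\]
The integral of the left side over $p\in[0,1]$ has modulus at most $\|\varphi\|_\infty^2\,\mu\{S_nf^-=0\}$, which tends to $0$. Thus $\mu(\xi_p\overline\varphi)=0$ for almost all $p$. Letting $\varphi$ run through a countable dense subset of $L^2(\mu)$, we find $\xi_p=0$ for almost all $p$, which is absurd.
\end{proof}

\section{Miscellaneous questions}\label{sec:questions}

\begin{enumerate}
\item We do not expect the exponent $1/4$ in the Brownian approximation of Theorem \ref{thm:lil} to be optimal. Is the error $O(\ln n)$, as for bounded independent variables?
\item Theorem \ref{thm:ld} covers only a neighborhood of the mean. Does $\frac1n\ln q_n$ satisfy a large deviation principle on the whole line?
\item For singular measures, Theorem \ref{thm:dl} gives the order $\sqrt{n\ln\ln n}$ but not the constant. Do Theorems \ref{thm:lil} and \ref{thm:be} hold for self-similar measures?
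\item Cheung and Chevallier asked whether $L$ depends on the norms. We do not answer this question, and it can be asked about $\sigma$ as well.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AG1} G. Aggarwal, A. Ghosh, \emph{Generalized L\'evy-Khintchine theorems and a conjecture of Y. Cheung}, arXiv:2408.15683.
\bibitem{AG2} G. Aggarwal, A. Ghosh, \emph{L\'evy-Khintchine theorems: effective results and central limit theorems}, arXiv:2504.20718.
\bibitem{AG3} G. Aggarwal, A. Ghosh, \emph{The Doeblin-Lenstra conjecture: effective results and central limit theorems}, arXiv:2507.19084.
\bibitem{BM} M. B. Bekka, M. Mayer, \emph{Ergodic theory and topological dynamics of group actions on homogeneous spaces}, Cambridge Univ. Press, 2000.
\bibitem{BHZ} T. B\'enard, W. He, H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.
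\bibitem{BG} M. Bj\"orklund, A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019).
\bibitem{BKL} M. Blank, G. Keller, C. Liverani, \emph{Ruelle-Perron-Frobenius spectrum for Anosov maps}, Nonlinearity 15 (2002).
\bibitem{CC} Y. Cheung, N. Chevallier, \emph{L\'evy-Khintchin theorem for best simultaneous Diophantine approximations}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:1906.11173.
\bibitem{DFV} D. Dolgopyat, B. Fayad, I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017).
\bibitem{Go} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab. 38 (2010), 1639--1671.
\bibitem{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).
\bibitem{HT} R. Howe, E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.
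\bibitem{Hw} H.-K. Hwang, \emph{On convergence rates in the central limit theorems for combinatorial structures}, European J. Combin. 19 (1998).
\bibitem{Ib} I. A. Ibragimov, \emph{A theorem from the metric theory of continued fractions}, Vestnik Leningrad. Univ. 16 (1961).
\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, Amer. Math. Soc., 2002.
\bibitem{Kh} A. Khintchine, \emph{Zur metrischen Kettenbruchtheorie}, Compositio Math. 3 (1936).
\bibitem{KiMo} T. Kim, R. Mor, \emph{Large deviations and applications in homogeneous dynamics}, arXiv:2610.32814.
\bibitem{KM} D. Kleinbock, G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. 171 (1996), 141--172.
\bibitem{LB} S. Le Borgne, \emph{Principes d'invariance pour les flots diagonaux sur $\SL(d,\R)/\SL(d,\Z)$}, Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002), 581--612.
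\bibitem{LBP} S. Le Borgne, F. P\`ene, \emph{Vitesse dans le th\'eor\`eme limite central pour certains syst\`emes dynamiques quasi-hyperboliques}, Bull. Soc. Math. France 133 (2005).
\bibitem{Le} P. L\'evy, \emph{Sur le d\'eveloppement en fraction continue d'un nombre choisi au hasard}, Compositio Math. 3 (1936).
\bibitem{Li} S. Li, \emph{The invariance principle for inhomogeneous Diophantine approximations}, arXiv:2606.31008.
\bibitem{MS} C. C. Moore, K. Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. 40 (1980).
\bibitem{Mo} T. Morita, \emph{Local limit theorem and distribution of periodic orbits of Lasota-Yorke transformations with infinite Markov partition}, J. Math. Soc. Japan 46 (1994).
\bibitem{Ph} W. Philipp, \emph{Limit theorems for lacunary series and uniform distribution mod 1}, Acta Arith. 26 (1975).
\bibitem{PS} W. Philipp, O. Stackelberg, \emph{Zwei Grenzwerts\"atze f\"ur Kettenbr\"uche}, Math. Ann. 181 (1969).
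\bibitem{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{SS} L. Saulis, V. Statulevi\v cius, \emph{Limit theorems for large deviations}, Kluwer, 1991.
\bibitem{SW} U. Shapira, B. Weiss, \emph{Geometric and arithmetic aspects of approximation vectors}, preprint, 2022.
\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{Ta} H. Takahasi, \emph{Large deviations for denominators of continued fractions}, Nonlinearity 33 (2020).
\bibitem{Ts} M. Tsujii, \emph{Quasi-compactness of transfer operators for contact Anosov flows}, Nonlinearity 23 (2010).
\end{thebibliography}

\end{document}
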